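\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\NGG}{\operatorname{NGG}}

\title{A short proof of the asymptotics of species variety\\ under a normalized generalized gamma prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central task in species sampling is to predict how many unseen species a further sample will reveal. For the normalized generalized gamma prior, Favaro, Lijoi and Pr\"unster showed that this number, suitably rescaled and conditioned on the number of species already seen, converges almost surely, and they found the law of the limit. We give a short proof of their theorem that starts from the definition of the prior. Once the observations are made to arrive in continuous time, the convergence is the strong law for Poisson processes, and the limit law is obtained by computing one probability in two ways. No result on random partitions or on posterior distributions is used.
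\end{abstract}

\section{Introduction}

Suppose that individuals $X_1,X_2,\ldots$ are drawn from a population with unknown species proportions, and let $K_n$ count the distinct species among the first $n$ of them. After observing $K_n=j$, one wishes to predict
\[
K_m^{(n)}:=K_{n+m}-K_n,
\]
the number of species that $m$ further draws will add to the list. In the Bayesian nonparametric treatment of \cite{LMP07a}, the proportions are the weights of a random discrete probability measure. The conditional law of $K_m^{(n)}$ is then explicit but hard to evaluate for large $m$, which makes its limit useful. For the two-parameter Poisson--Dirichlet process the limit was found in \cite{FLMP09}. For the normalized generalized gamma process, $\NGG(\sigma,\beta)$ for short, it is the main theorem of Favaro, Lijoi and Pr\"unster \cite{FLP12}. It is the law of a product of two independent variables, one of them beta, under an exponential tilting. See \cite{FJ15} for further large-$m$ results.

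The proof in \cite{FLP12} follows the method of \cite[Theorem~3.8]{Pit06}. It starts from the conditional partition probabilities, analyses a likelihood ratio martingale, and identifies the limit through a long chain of multiple integrals. The simplest alternative we know of is due to Cerquetti \cite{Cer11}, and it covers all tiltings of the stable process. It applies Bayes' rule to two results of Pitman \cite{Pit03}: the almost sure limit of $K_n/n^\sigma$, and the formula for the law of the partition given the total mass of the underlying random measure. This yields a different product from the one in \cite{FLP12}. The two are matched by a computation of characteristic functions that ends with a result of \cite{FLMP09}, and the normalizing constant is taken from the known Gibbs weights of the model. Ho, James and Lau \cite{HJL18} also start from Pitman's formula, and take the identity between the two products from \cite{Jam10}. Their description is in turn an input to the posterior analysis of \cite{Jam23}.

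The proof below needs none of these results. It uses three textbook properties of Poisson processes and the uniqueness theorem for Laplace transforms. The observations are given Poisson arrival times, and the main point is that the probability of having seen $n$ individuals and $j$ species by time $u$ can be read in two ways. It is a product of Poisson probabilities, summed over the possible frequencies. It is also, as a function of $u$ and up to the factor $u^n/n!$, a Laplace transform that determines the law of the total mass on $\{K_n=j\}$.

The ingredients are not new. Poissonization is the standard tool for occupancy problems \cite{Kar67,GHP07}, and we claim no originality for its use in the convergence step. The Poisson law of the frequency counts for generalized gamma processes is in Zhou, Favaro and Walker \cite{ZFW16}, and a compound Poisson approach to the unconditional Poisson--Dirichlet limit is in \cite{DF21}. The latent variable of \cite{JLP09} is the $n$th arrival time, as explained in \cite{Jam19} following an unpublished manuscript of Pitman. Closest to our argument is \cite[Lemma~2.1]{HJL18}, where the stable case of \eqref{eq:T} below, summed over $j$, is deduced from Pitman's formula. Our contribution is to argue in the opposite direction, for each $j$, and to compare the transform directly with that of the product in \cite{FLP12}.

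Section~\ref{sec:model} defines the prior and the sampling scheme. The theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:end} closes the paper with some comments.

\section{Generalized gamma priors and Poisson sampling}\label{sec:model}

Fix $\sigma\in(0,1)$ and $\beta>0$, and put $\tau=\beta^{1/\sigma}$. Let $(J_i)_{i\ge1}$ be the points of a Poisson process on $(0,\infty)$ with intensity
\[
\rho(s)=\frac{\sigma}{\Gamma(1-\sigma)}\,s^{-1-\sigma}\e^{-\tau s}.
\]
Independently, let $(\xi_i)_{i\ge1}$ be i.i.d.\ species tags with a nonatomic law. The generalized gamma process is $\tilde\mu=\sum_iJ_i\delta_{\xi_i}$. Its total mass $T=\sum_iJ_i$ lies in $(0,\infty)$ almost surely, because $\int\rho=\infty$ and $\int\min(s,1)\rho(s)\dd s<\infty$. The $\NGG(\sigma,\beta)$ process is $\tilde p=\tilde\mu/T$; see \cite{LMP07b,FLP12}. A sequence $(X_m)_{m\ge1}$ is \emph{directed} by $\tilde p$ if, given $\tilde p$, it is i.i.d.\ with law $\tilde p$.

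By the gamma integral, for $u>0$ and $r\ge1$,
\begin{equation}\label{eq:lambda}
\lambda_r(u):=\int_0^\infty\e^{-us}\frac{(us)^r}{r!}\,\rho(s)\dd s=c_r\,u^r(u+\tau)^{\sigma-r},
\qquad c_r=\frac{\sigma\,\Gamma(r-\sigma)}{r!\,\Gamma(1-\sigma)}.
\end{equation}
The sum of these means is
\begin{equation}\label{eq:psi}
\psi(u):=\sum_{r\ge1}\lambda_r(u)=\int_0^\infty(1-\e^{-us})\rho(s)\dd s=(u+\tau)^\sigma-\beta,
\end{equation}
where the last equality holds because both sides vanish at $u=0$ and have derivative $\sigma(u+\tau)^{\sigma-1}$.

We use the following standard facts; see \cite{Kin93} for (a)--(c) and \cite[Section~XIII.1]{Fel71} for (d).
\begin{itemize}
\item[(a)] \emph{Marking.} If the points $J_i$ receive conditionally independent marks with laws $Q(J_i,\cdot)$, the marked points form a Poisson process with intensity $\rho(s)\dd s\,Q(s,\cdot)$.
\item[(b)] \emph{Superposition.} Independent Poisson processes with constant rates $a_i$, where $0<\sum_ia_i<\infty$, merge into a Poisson process of rate $\sum_ia_i$. The indices of the processes that supply its successive points are i.i.d., with probabilities proportional to $a_i$, and are independent of the merged process.
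\item[(c)] \emph{Strong law.} If a Poisson counting process has a finite continuous mean function tending to infinity, its ratio to that function tends to $1$ almost surely.
\item[(d)] \emph{Uniqueness.} Two measures on $(0,\infty)$ are equal if their Laplace transforms are finite and equal on $(0,\infty)$.
\end{itemize}

Given $\tilde\mu$, let species $i$ be sighted at the times of a Poisson process of rate $J_i$, independently over $i$. Let $N(u)$ be the total number of sightings in $(0,u]$, and let $X_m$ be the tag of the $m$th sighting. By (b), \emph{given $\tilde\mu$, the process $N$ is Poisson of rate $T$, and $(X_m)_{m\ge1}$ is i.i.d.\ with law $\tilde p$ and independent of $N$.} So $(X_m)_{m\ge1}$ is directed by $\tilde p$, and we may work with this version of it. The tags $\xi_i$ are almost surely distinct. Hence, with $K_0=0$, the number of species sighted by time $u$ is $K_{N(u)}$.

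\section{Limiting behaviour of $K_m^{(n)}$ under a $\NGG(\sigma,\beta)$ prior}\label{sec:main}

\subsection{The limiting distribution}

Let $f_\sigma$ be the positive stable density, so that $\int_0^\infty\e^{-vt}f_\sigma(t)\dd t=\e^{-v^\sigma}$ for $v\ge0$. For $q>0$, let $Y_q$ have density
\[
\frac{\Gamma(q\sigma+1)}{\sigma\,\Gamma(q+1)}\,y^{q-1-1/\sigma}f_\sigma(y^{-1/\sigma}),\qquad y>0,
\]
and let $B_{a,b}$ be a beta variable with parameters $(a,b)$. For $1\le j\le n$, write $g_{n,j}$ for the density of the product $S_{n,j}=B_{j,\,n/\sigma-j}\,Y_{n/\sigma}$, whose factors are independent. Finally, $\Gamma(a;x)=\int_x^\infty y^{a-1}\e^{-y}\dd y$.

\begin{theorem}[{\cite[Theorem~1]{FLP12}}]\label{thm}
Let $(X_m)_{m\ge1}$ be directed by a $\NGG(\sigma,\beta)$ process, and let $1\le j\le n$. Conditionally on $K_n=j$, the ratio $K_m^{(n)}/m^\sigma$ converges almost surely, as $m\to\infty$, to a positive random variable $Z_{n,j}$ with density
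\begin{equation}\label{eq:density}
f_{Z_{n,j}}(z)=\frac{\Gamma(j)\,\e^{-(\beta/z)^{1/\sigma}}\,g_{n,j}(z)}
{\sum_{l=0}^{n-1}\binom{n-1}{l}(-1)^l\beta^{l/\sigma}\,\Gamma(j-l/\sigma;\beta)},\qquad z>0.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Convergence.} Mark each $J_i$ with the time at which species $i$ is first sighted, which is exponential of rate $J_i$. By (a) and \eqref{eq:psi}, $u\mapsto K_{N(u)}$ is a Poisson counting process with mean function $\psi(u)\sim u^\sigma$. Apply (c) to this process, and to $N$ given $\tilde\mu$. Almost surely, as $u\to\infty$,
\[
K_{N(u)}/u^\sigma\to1\qquad\text{and}\qquad N(u)/u\to T.
\]
Since $N$ passes through every positive integer, $K_m/m^\sigma\to T^{-\sigma}$. Therefore $K_m^{(n)}/m^\sigma\to T^{-\sigma}$ almost surely, and this remains true after conditioning on any event of positive probability. It remains to find the law of $T$ given $K_n=j$.

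\smallskip
\emph{One probability in two ways.} Fix $u>0$, and now mark each $J_i$ with the number of sightings of species $i$ in $(0,u]$. By (a), the numbers $M_r$ of species sighted exactly $r$ times, $r\ge1$, are independent Poisson variables with means $\lambda_r(u)$. The event $\{N(u)=n,\ K_n=j\}$ is the event $\{\sum_r rM_r=n,\ \sum_rM_r=j\}$. Summing over the nonnegative integer sequences $(k_r)$ with $\sum_rrk_r=n$ and $\sum_rk_r=j$, and using \eqref{eq:lambda} and \eqref{eq:psi}, we get
\begin{equation}\label{eq:count}
\Prob[N(u)=n,\ K_n=j]=\e^{-\psi(u)}\sum_{(k_r)}\prod_r\frac{\lambda_r(u)^{k_r}}{k_r!}
=C\,u^n(u+\tau)^{j\sigma-n}\e^{-(u+\tau)^\sigma},
\end{equation}
where $C\in(0,\infty)$ does not depend on $u$. In particular, $\Prob[K_n=j]>0$. On the other hand, given $\tilde\mu$, the variable $N(u)$ is Poisson with mean $uT$ and independent of $K_n$. So the same probability equals $\E[\e^{-uT}(uT)^n\mathbf 1_{\{K_n=j\}}]/n!$. Hence, with another constant $C'>0$,
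\begin{equation}\label{eq:T}
\E[T^n\e^{-uT}\mid K_n=j]=C'\,(u+\tau)^{j\sigma-n}\e^{-(u+\tau)^\sigma},\qquad u>0.
\end{equation}

\smallskip
\emph{Identification.} Put $a=n/\sigma-j>0$ and $L=S_{n,j}^{-1/\sigma}=B_{j,a}^{-1/\sigma}\,Y_{n/\sigma}^{-1/\sigma}$. The second factor has density $\frac{\sigma\Gamma(n)}{\Gamma(n/\sigma)}\,t^{-n}f_\sigma(t)$. Integrating it out, and then substituting $b=1/(1+x)$ in the beta integral, gives for $v>0$
\begin{align}
\E[L^n\e^{-vL}]
&=\frac{\sigma\Gamma(n)}{\Gamma(n/\sigma)}\,\E\bigl[B_{j,a}^{-n/\sigma}\e^{-v^\sigma/B_{j,a}}\bigr]
=\frac{\sigma\Gamma(n)}{\Gamma(j)\Gamma(a)}\int_0^1b^{-a-1}(1-b)^{a-1}\e^{-v^\sigma/b}\dd b\notag\\
&=\frac{\sigma\Gamma(n)}{\Gamma(j)\Gamma(a)}\int_0^\infty x^{a-1}\e^{-v^\sigma(1+x)}\dd x
=\frac{\sigma\Gamma(n)}{\Gamma(j)}\,v^{j\sigma-n}\e^{-v^\sigma}.\label{eq:L}
\end{align}
Take $v=u+\tau$ and compare with \eqref{eq:T}. By (d), the measures $t^n\,\Prob[T\in\mathrm dt\mid K_n=j]$ and $t^n\e^{-\tau t}\,\Prob[L\in\mathrm dt]$ are proportional. Cancelling $t^n$, we obtain
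\begin{equation}\label{eq:law}
\Prob[T\in\mathrm dt\mid K_n=j]=\frac{\e^{-\tau t}\,\Prob[L\in\mathrm dt]}{\E[\e^{-\tau L}]}.
\end{equation}
Thus, given $K_n=j$, the limit $T^{-\sigma}$ has density $\e^{-(\beta/z)^{1/\sigma}}g_{n,j}(z)/\E[\e^{-\tau L}]$. For the denominator, the gamma integral, \eqref{eq:L} and the substitution $y=v^\sigma$ give
\[
\E[\e^{-\tau L}]=\int_\tau^\infty\frac{(v-\tau)^{n-1}}{\Gamma(n)}\,\E[L^n\e^{-vL}]\dd v
=\frac1{\Gamma(j)}\int_\beta^\infty\bigl(1-(\beta/y)^{1/\sigma}\bigr)^{n-1}y^{j-1}\e^{-y}\dd y.
\]
Expanding the binomial yields \eqref{eq:density}.
\end{proof}

\begin{remark}
All the terms of the sum in \eqref{eq:count} depend on $u$ in the same way. Keeping only one of them shows that Theorem~\ref{thm} also holds conditionally on the number of species of each frequency in $X_1,\ldots,X_n$, with the same limit law.
\end{remark}

\subsection{Interpretation of the limit and other tiltings}

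The proof exhibits $Z_{n,j}$ as $T^{-\sigma}$ itself, so that conditioning on the sample changes only the law of $T$. The distributional version of this fact is noted in \cite[Section~3.3]{FLP12}.

The argument up to \eqref{eq:law} applies unchanged to the stable case $\beta=\tau=0$, where it shows that $T$ given $K_n=j$ has the law of $L$. Now reweight the stable model by a density $h(T)$, where $h\ge0$ and $\E[h(T)]=1$. Null sets remain null, so $K_m^{(n)}/m^\sigma$ still converges almost surely to $T^{-\sigma}$. The conditional law of $T$ is reweighted by $h$, so the limit has density proportional to
\[
h(z^{-1/\sigma})\,g_{n,j}(z).
\]
This recovers the general theorem of \cite{Cer11}, written in terms of the product $S_{n,j}$. For instance, $h(t)\propto t^{-\theta}$ with $\theta>-\sigma$ gives the two-parameter Poisson--Dirichlet process. The weight $z^{\theta/\sigma}$ then acts on each factor of $S_{n,j}$ separately, and the limit is the product $B_{j+\theta/\sigma,\,n/\sigma-j}\,Y_{(n+\theta)/\sigma}$ of independent factors found in \cite{FLMP09}.

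\section{Concluding remarks}\label{sec:end}

The simplification comes from the choice of transform. The ordinary Laplace transform of $T$ given $K_n=j$ is a ratio of sums of incomplete gamma functions, and the density of $T$ given $K_n=j$ involves an integral of the stable density. After multiplication by $T^n$, the transform is the elementary function in \eqref{eq:T}, and Poisson sampling supplies the factor $T^n$ automatically. The same factor cancels the polynomial tilting in $Y_{n/\sigma}$, which reduces the comparison with $S_{n,j}$ to the single substitution in \eqref{eq:L}. For this reason we never condition on the value of $T$, never evaluate the law of $K_n$, and need no identity between products of beta and stable variables.

\begin{thebibliography}{99}\small

\bibitem{Cer11} Cerquetti, A. (2011). Conditional $\alpha$-diversity for exchangeable Gibbs partitions driven by the stable subordinator. arXiv:1105.0892.

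\bibitem{DF21} Dolera, E. and Favaro, S. (2021). A compound Poisson perspective of Ewens--Pitman sampling model. arXiv:2111.02731.

\bibitem{FJ15} Favaro, S. and James, L.F. (2015). A note on nonparametric inference for species variety with Gibbs-type priors. \emph{Electron. J. Stat.} \textbf{9} 2884--2902.

\bibitem{FLMP09} Favaro, S., Lijoi, A., Mena, R.H. and Pr\"unster, I. (2009). Bayesian non-parametric inference for species variety with a two-parameter Poisson--Dirichlet process prior. \emph{J. R. Stat. Soc. Ser. B} \textbf{71} 993--1008.

\bibitem{FLP12} Favaro, S., Lijoi, A. and Pr\"unster, I. (2012). Asymptotics for a Bayesian nonparametric estimator of species variety. \emph{Bernoulli} \textbf{18} 1267--1283.

\bibitem{Fel71} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. New York: Wiley.

\bibitem{GHP07} Gnedin, A., Hansen, B. and Pitman, J. (2007). Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. \emph{Probab. Surv.} \textbf{4} 146--171.

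\bibitem{HJL18} Ho, M.-W., James, L.F. and Lau, J.W. (2018). Gibbs partitions, Riemann--Liouville fractional operators, Mittag-Leffler functions, and fragmentations derived from stable subordinators. arXiv:1802.05352.

\bibitem{Jam10} James, L.F. (2010). Lamperti-type laws. \emph{Ann. Appl. Probab.} \textbf{20} 1303--1340.

\bibitem{Jam19} James, L.F. (2019). Stick-breaking Pitman--Yor processes given the species sampling size. arXiv:1908.07186.

\bibitem{Jam23} James, L.F. (2023). Posterior distributions of Gibbs-type priors. arXiv:2308.14254.

\bibitem{JLP09} James, L.F., Lijoi, A. and Pr\"unster, I. (2009). Posterior analysis for normalized random measures with independent increments. \emph{Scand. J. Stat.} \textbf{36} 76--97.

\bibitem{Kar67} Karlin, S. (1967). Central limit theorems for certain infinite urn schemes. \emph{J. Math. Mech.} \textbf{17} 373--401.

\bibitem{Kin93} Kingman, J.F.C. (1993). \emph{Poisson Processes}. Oxford: Oxford Univ. Press.

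\bibitem{LMP07a} Lijoi, A., Mena, R.H. and Pr\"unster, I. (2007). Bayesian nonparametric estimation of the probability of discovering new species. \emph{Biometrika} \textbf{94} 769--786.

\bibitem{LMP07b} Lijoi, A., Mena, R.H. and Pr\"unster, I. (2007). Controlling the reinforcement in Bayesian non-parametric mixture models. \emph{J. R. Stat. Soc. Ser. B} \textbf{69} 715--740.

\bibitem{Pit03} Pitman, J. (2003). Poisson--Kingman partitions. In \emph{Science and Statistics: A Festschrift for Terry Speed}. IMS Lecture Notes Monogr. Ser. \textbf{40} 1--34.

\bibitem{Pit06} Pitman, J. (2006). \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. \textbf{1875}. Berlin: Springer.

\bibitem{ZFW16} Zhou, M., Favaro, S. and Walker, S.G. (2016). Frequency of frequencies distributions and size dependent exchangeable random partitions. arXiv:1608.00264.

\end{thebibliography}
\end{document}
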